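\documentclass[prc,a4paper,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Meson and glueball spectra from an exact solution of the relativistic flux tube model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic flux tube model is usually solved by forcing the tube to be straight, retardation being ignored or added as a correction. The spectra of rotating states computed without this assumption are limited to small oscillations around a rigid rotation. We remove both restrictions. For arbitrary quark masses, we construct exact motions of a Nambu-Goto string with massive ends in which the quarks rotate and oscillate radially with any amplitude. We prove that this family contains exactly one motion for each radial action and each nonzero angular momentum. The mass, the two actions and the Thomas spin-orbit term are given by explicit integrals. They define a semiclassical spectrum in which the inertia of the tube, its bending and retardation are included to all orders in the velocities. For all positive quark masses, the ratio of the radial to the orbital Regge slope lies strictly between $\sqrt3$ and $2$, and both bounds are optimal. Heavy mesons, light mesons and two-gluon glueballs are discussed as particular cases.
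\end{abstract}

\maketitle

\section{Introduction}

In the relativistic flux tube model, a meson is a quark and an antiquark joined by a Nambu-Goto string of tension $a$~\cite{lac,dks}. Buisseret~\cite{buis} used it to compute meson and glueball spectra. In that work the tube is straight, and its inertia, retardation and the spin-orbit force are three separate first-order corrections to a spinless Salpeter Hamiltonian. The inertia of a straight tube can also be kept to all orders, either numerically~\cite{lac} or by semiclassical quantization~\cite{agov}. Its bending has been estimated perturbatively~\cite{aov}.

If the tube is left free to bend, the quarks obey nonlinear equations with a delay. The standard exact solutions are the rigid rotation~\cite{ct} and the purely radial motion~\cite{bbhp}. The small oscillations around the former, and their zero-point energy, have been studied in detail~\cite{sharov,bs,hs,sw}. The most systematic treatment is the effective theory of Cuomo \textit{et al.}~\cite{cuomo}. These calculations describe the vicinity of the leading Regge trajectory, where the radial quantum number $n$ is much smaller than the orbital one, $\ell$.

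The closest earlier work on other exact motions is that of Barbashov and Chervyakov~\cite{bc}. They reduced the planar problem to delay equations for the torsions of the quark worldlines, and found particular periodic solutions in elliptic functions. We have not compared their parametrization with ours, and the two sets of solutions may overlap. To our knowledge, however, no family covering all quark masses and all values of $n/\ell$ has been given, and neither has the corresponding mass formula.

We obtain both in this paper. The classical results are exact. Their quantization is semiclassical, and only the confining interaction is considered. The solution is constructed in Sec.~\ref{model}, and the resulting formulas are collected in Sec.~\ref{summary}. In Sec.~\ref{general} we bound the Regge slopes and prove that every $(n,\ell)$ is reached exactly once. Heavy mesons, light mesons and glueballs are the subjects of Secs.~\ref{heavy}, \ref{light} and \ref{glue}, and Sec.~\ref{conc} contains our conclusions.

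\section{The model}\label{model}

\subsection{Equations of motion}

The action is
\begin{equation}\label{action}
{\cal A}=-a\times{\rm Area}-m_1\int d\tau_1-m_2\int d\tau_2,\qquad m_1,m_2>0,
\end{equation}
where $\tau_i$ are the proper times of the quarks. We set $a=1$ in the derivations. It is restored by dividing lengths, times and actions by $a$. The motion takes place in a plane, so a four-vector is written as a time component and a complex number.

We use the description of a string by null curves, or directrices~\cite{artru}. Let $\Gamma_\pm=(T_\pm,Z_\pm)$ be two future-directed null curves. The surface
\begin{equation}\label{sheet}
X=\tfrac12\left[\Gamma_+(\lambda_+)+\Gamma_-(\lambda_-)\right],\qquad 0\le\lambda_+-\lambda_-\le D,
\end{equation}
solves the string equations. It is regular and timelike if the tangents to $\Gamma_+$ and $\Gamma_-$ are nowhere parallel on it. Quark 1 sits at $\lambda_+=\lambda_-$ and quark 2 on the other edge. An element of string, oriented from 1 to 2, carries the momentum $(d\Gamma_+-d\Gamma_-)/2$.

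Let $\mathsf x_i$ be the quark worldlines and $\mathsf p_i=m_i\,d\mathsf x_i/d\tau_i$. The boundary equations are $d\mathsf p_1=(d\Gamma_+-d\Gamma_-)/2$ and $d\mathsf p_2=(d\Gamma_--d\Gamma_+)/2$. They hold if
\begin{subequations}\label{bound}
\begin{gather}
\Gamma_\pm(\lambda)=\mathsf x_1(\lambda)\pm\mathsf p_1(\lambda),\label{bound1}\\
\Gamma_+(\lambda+D)=\mathsf x_2(\lambda)-\mathsf p_2(\lambda)+\mathsf P,\qquad
\Gamma_-(\lambda)=\mathsf x_2(\lambda)+\mathsf p_2(\lambda)-\mathsf P.\label{bound2}
\end{gather}
\end{subequations}
The constant $\mathsf P=(M,0)$ is then the total momentum.

The curves $\mathsf x\pm\mathsf p$ are traced by the ends of a segment of fixed length whose midpoint moves along the segment. In Euclidean geometry this relation is called the bicycle correspondence, and Wegner's curves are known to correspond in this way to rotated copies of themselves~\cite{bike}. This analogy suggests looking for worldlines whose two null curves are congruent.

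\subsection{Parameters of the solution}

We start from three numbers, $w_0>0$ and $0<w_1<w_2$, and define $\nu$, $C$ and $G>0$ by
\begin{equation}\label{cubic}
\Pi(w)=(w+w_0)(w-w_1)(w-w_2)=w^3+2\nu w^2-Cw+2G.
\end{equation}
The function $g(w)=\sqrt{w/\Pi(w)}$ is taken with cuts on $[-w_0,0]$ and $[w_1,w_2]$, and with $g=1/(w+\nu)+O(w^{-3})$ at infinity. Its imaginary part is negative just above both cuts. Hence
\begin{equation}\label{rho}
g(w)=\int\frac{d\rho(w')}{w-w'},\qquad
d\rho=\frac1\pi\sqrt{\left|\frac{w}{\Pi(w)}\right|}\,dw\quad{\rm on}\ [-w_0,0]\cup[w_1,w_2].
\end{equation}
The behavior at infinity gives $\int d\rho=1$ and $\int(w+\nu)\,d\rho=0$. An integral restricted to $[w_1,w_2]$ is written $\int_+$, and we set $\rho_j=\int_+w^jd\rho$.

For $z>0$ we also need $\zeta(z)=i/g(-iz)$, which satisfies
\begin{equation}\label{zeta}
\zeta^2=z^2+2i\nu z+C-\frac{2iG}{z},\qquad
\frac1\zeta=\int\frac{d\rho}{z-iw},\qquad \re\zeta>0.
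\end{equation}
The quark masses will enter the spectrum through
\begin{equation}\label{xih}
\Xi(w)=\arctan\frac{w}{m_1}+\arctan\frac{w}{m_2},\qquad
h(w)=\int\frac{\Xi(w)-\Xi(w')}{w-w'}\,d\rho(w').
\end{equation}
Both functions are analytic near the real axis. Since $\Xi$ is increasing, $h$ is positive on that axis.

\subsection{Motion of a quark}

Consider a quark of mass $m$, with $\mathsf x=(t,x)$ and $\mathsf p=(\epsilon,p)$, and write $\bar xp=q+iL$. We introduce a real variable $V$ and try the system
\begin{equation}\label{ode}
t'=V\epsilon,\qquad x'=Vp,\qquad p'=-\epsilon x-i\nu p,\qquad V'=-\epsilon'=q,
\end{equation}
where the prime on these variables means $d/d\lambda$. Differentiation shows that the four left-hand sides below are conserved. We give them the values
\begin{equation}\label{integrals}
V+\epsilon=E,\quad \epsilon^2-|p|^2=m^2,\quad V^2-|x|^2=b^2-\nu^2,\quad \nu\epsilon-L=mb,
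\end{equation}
where $E+ib=\zeta(m)$. This definition means that
\begin{equation}\label{Eb}
E^2-b^2-m^2=C,\qquad Eb=\nu m-G/m,\qquad E>0.
\end{equation}
The identity $q^2=|x|^2|p|^2-L^2$ becomes $V'^2=W(V)$, with
\begin{equation}\label{W}
\begin{split}
W&=(V^2-b^2+\nu^2)(\epsilon^2-m^2)-(\nu\epsilon-mb)^2=V^2\epsilon^2-|\eta|^2,\\
\eta&=G/m+(b+im)V.
\end{split}
\end{equation}
Equations~(\ref{ode}) also give $V''=\frac12\,dW/dV$.

We must show that a real motion with $V>0$ and $\epsilon>0$ exists for every $m$. Define
\begin{align}
F(U,V)&=(U-V\epsilon)^2-W\nonumber\\
&=(2U+b^2+m^2)V^2-2(EU-bG/m)V+U^2+G^2/m^2,\label{F}
\end{align}
and $Y=-\frac12\,\partial F/\partial V$. By Eq.~(\ref{Eb}), the discriminant of this quadratic in $V$ does not depend on $m$:
\begin{equation}\label{Q}
Y^2-(2U+b^2+m^2)F=Q(U)\equiv(C+\nu^2-2U)U^2-(\nu U+G)^2.
\end{equation}
One has $Q(G/w)=-G^2\Pi(w)/w^3$. For $U>0$, $Q$ is therefore nonnegative only between $U_{\min}=G/w_2$ and $U_{\max}=G/w_1$.

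For $U$ in this interval, both roots $V$ of $F$ are real and have the sign of $EU-bG/m$. This quantity cannot vanish, because its square exceeds $Q$. It is positive at small $m$, where $b<0$, and thus for all $m$ by continuity. So $V>0$, and $2V\epsilon U=U^2+|\eta|^2$ gives $\epsilon>0$.

Conversely, if $0<V<E$ and $W\ge0$, both roots $U$ of $F$ are positive and have $Q=Y^2\ge0$. The set of such $V$ is thus the continuous image of the oval $Y^2=Q(U)$, that is an interval $[V_1,V_2]\subset(0,E)$. Its ends are simple zeros of $W$. Otherwise $F$, $\partial F/\partial U$ and $Y$ would vanish together, and $Q$ would have a double root.

At $V=V_1$, the values that Eq.~(\ref{integrals}) assigns to $|x|^2$ and $|p|^2$ have the product $L^2$. Their sum is $C+\nu^2-2V\epsilon$, which is nonnegative because $Q(V\epsilon)\ge0$. Both values are then nonnegative, and initial data with $\bar xp=iL$ exist. We take them at $\lambda=0$. The function $V(\lambda)$ is even and oscillates between $V_1$ and $V_2$. The worldline is timelike, with $d\tau=mV\,d\lambda$ and $\mathsf p=m\,d\mathsf x/d\tau$, as required.

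\subsection{The directrices}

Let $\Gamma_\pm=\mathsf x\pm\mathsf p$. Their time derivatives $T'_\pm=U_\pm\equiv V\epsilon\mp q$ are the two roots $U$ of $F$. With $f=\epsilon x+i\nu p$ we have $Z'_\pm=Vp\mp f$, and Eqs.~(\ref{integrals}) and (\ref{Eb}) give
\begin{equation}
V^2|p|^2+|f|^2=V^2\epsilon^2+q^2,\qquad p\bar f=\epsilon q+i(G+mbV).
\end{equation}
It follows that
\begin{equation}\label{null}
|Z'_\pm|=U_\pm,\qquad Z'_+\bar Z'_-=\eta^2,
\end{equation}
so both curves are null. Moreover,
\begin{subequations}\label{pedal}
\begin{gather}
|Z_\pm|^2=|x|^2+|p|^2\pm2q=C+\nu^2-2U_\pm,\\
\im(\bar Z_\pm Z'_\pm)=EL\mp\nu q-\nu|p|^2=\nu U_\pm+G.\label{pedal2}
\end{gather}
\end{subequations}
These relations between $Z$ and $U$ are the same for both curves and for every quark mass. This is the property that makes the problem solvable.

We drop the index $\pm$ for a moment. Equations~(\ref{pedal}) give $U'=-\re(\bar ZZ')$ and $U'^2=Q(U)$, so $U$ oscillates between $U_{\min}$ and $U_{\max}$. Writing $Z'=Ue^{i\phi}$ and $w=G/U$, we get $Z=-e^{i\phi}[U'/U+i(w+\nu)]$. Differentiating this expression yields
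\begin{equation}\label{curve}
\phi'=w,\qquad \left(\frac{dw}{d\phi}\right)^2=-\frac{\Pi(w)}{w},\qquad
\frac{dT}{d\phi}=\frac{G}{w^2}=\frac{d^2w}{d\phi^2}+w+\nu.
\end{equation}
The directrix is thus fixed by $w_0,w_1,w_2$, up to a rotation, a time translation and a shift of $\lambda$. In one period of $U$ it advances by the angle and the time
\begin{equation}\label{periods}
\Theta=2\pi\rho_0,\qquad {\cal T}=2\pi(\rho_1+\nu\rho_0).
\end{equation}

We now compute the displacement that relates $\Gamma_+$ to $\Gamma_-$. By Eq.~(\ref{null}) we may choose $\phi_+-\phi_-=2\arg\eta\in(0,2\pi)$. We have $U_-(\lambda)=U_+(-\lambda)$ and $U'_+(0)=-V''(0)<0$. Let $U_+$ first reach $U_{\min}$ at $\lambda=D_m/2$. It is symmetric about this point, so $U_+(\lambda+D_m)=U_-(\lambda)$. Consequently,
\begin{equation}\label{screw}
T_+(\lambda+D_m)=T_-(\lambda)+2M_m,\qquad Z_+(\lambda+D_m)=e^{i\psi_m}Z_-(\lambda),
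\end{equation}
where $M_m$ and $\psi_m=\phi_+(\lambda+D_m)-\phi_-(\lambda)$ are constants. Evaluating them at $\lambda=-D_m/2$, with $U_*=U_\pm(0)$, we find
\begin{equation}\label{realint}
\begin{gathered}
\frac{D_m}2=\int_{U_{\min}}^{U_*}\frac{dU}{\sqrt Q},\qquad
M_m=E-V_1+\int_{U_{\min}}^{U_*}\frac{U\,dU}{\sqrt Q},\\
\frac{\psi_m}2=\arg\eta(V_1)+\int_{U_{\min}}^{U_*}\frac{G\,dU}{U\sqrt Q}.
\end{gathered}
\end{equation}

The turning point $V_1$ can be eliminated by an instance of Abel's addition theorem. When $V$ goes from $0$ to $V_1$, the root $U=V\epsilon+i\sqrt{-W}$ of $F$ goes from $iG/m$ to $U_*$ in the upper half-plane. On this path $Y^2=Q$, and $Y=V''(0)>0$ at its end. So $Y$ is the continuation of the positive $\sqrt Q$ used in Eq.~(\ref{realint}). At $V=0$, this shows that $\sqrt{Q(iG/m)}=(iG/m)\,\zeta(m)$.

On the same path, $dF=0$ gives $dU/\sqrt Q=dV/(U-V\epsilon)$, where $U-V\epsilon$ is imaginary and $|U|=|\eta|$. Therefore
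\begin{equation}
\re\frac{dU}{\sqrt Q}=0,\qquad \re\frac{U\,dU}{\sqrt Q}=dV,\qquad
\re\frac{G\,dU}{U\sqrt Q}=-\frac{G\,dV}{|\eta|^2}=-d\arg\eta.
\end{equation}
In Eq.~(\ref{realint}) we can thus replace $U_*$ by $iG/m$, take real parts, and delete the terms $V_1$ and $\arg\eta(V_1)$.

Finally, we run the contour along the real axis from $U_{\min}$ to $0$, and then along $U=iG/z$. The first piece has no real part, since $Q<0$ there. The quarter circle around $U=0$, where $\sqrt Q=iG$, contributes $\pi/2$ to $\psi_m/2$. The result is
\begin{subequations}\label{shifts}
\begin{gather}
D_m=2\int_m^\infty\frac{dz}{z}\re\frac1\zeta,\qquad
M_m=E-G\int_m^\infty\frac{dz}{z^2}\im\frac1\zeta,\label{DM}\\
\psi_m=\pi+2\int_m^\infty dz\,\im\frac1\zeta=\pi+2\int\arctan\frac wm\,d\rho.\label{psi}
\end{gather}
\end{subequations}

\subsection{Joining the two quarks}

We carry out this construction for $m_1$ and $m_2$ with the same $w_0,w_1,w_2$, and label the results by $i=1,2$. Set $D=D_1+D_2$ and $M=M_1+M_2$, and define $\Gamma_\pm$ by Eq.~(\ref{bound1}). All the directrices are congruent. We can therefore rotate the second worldline, translate it in time and shift its parameter so that the first of Eqs.~(\ref{bound2}) holds.

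Applying Eq.~(\ref{screw}) to each quark then shows that $\mathsf x_2+\mathsf p_2-\mathsf P$ is $\Gamma_-(\lambda)$ rotated by $\psi_1+\psi_2$. The last boundary equation is thus satisfied if $\psi_1+\psi_2=2\pi$, that is if
\begin{equation}\label{closure}
\int\Xi(w)\,d\rho(w)=0.
\end{equation}
The resulting surface is regular. Indeed, when $\lambda_+$ goes from $\lambda_-$ to $\lambda_-+D$, the angle $\phi_+(\lambda_+)-\phi_-(\lambda_-)$ increases from $2\arg\eta_1>0$ to $\psi_1+\psi_2-2\arg\eta_2<2\pi$. We have obtained an exact motion of the action~(\ref{action}). It repeats itself after the time $\cal T$, rotated by $\Theta$.

Equation~(\ref{closure}) fixes $w_0$ uniquely. Its left-hand side is $\oint\Xi g\,dw/2\pi i$, on a contour that closely surrounds both cuts. Since $\partial g/\partial w_0=-g/[2(w+w_0)]$ and $\oint g\,dw/(w+w_0)=0$, we get
\begin{equation}
\frac{\partial}{\partial w_0}\int\Xi\,d\rho=-\frac12h(-w_0)<0.
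\end{equation}
When $w_0\to0$, $\rho$ is carried by $[w_1,w_2]$ and the integral is positive. When $w_0\to\infty$, the weight of $\rho$ escapes to $-\infty$ and the integral tends to $-\pi$. There is thus a single root $w_0(w_1,w_2)$, which is a smooth function.

\subsection{Mass and angular momentum}

With the notation $A\times B=\im(\bar AB)$, an element of string has the angular momentum
\begin{equation}
\tfrac14\left[Z_+\times dZ_+-Z_-\times dZ_-+d(Z_-\times Z_+)\right].
\end{equation}
By Eq.~(\ref{pedal2}), the first two terms in the bracket integrate to $2\nu(M-\epsilon_1-\epsilon_2)+GD$. The last one integrates to $-2(L_1+L_2)$. Adding the quark contributions $L_1+L_2$ gives the total angular momentum
\begin{equation}
J=J_1+J_2,\qquad J_m=\tfrac12(\nu M_m-mb)+\tfrac14GD_m.
\end{equation}

We differentiate $M_m$ and $J_m$ with respect to $m$ at fixed $w_0,w_1,w_2$. Using Eq.~(\ref{DM}) and $d\zeta/dm=(m+i\nu+iG/m^2)/\zeta$, we obtain
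\begin{equation}\label{dm}
\frac{\partial M_m}{\partial m}=\re\frac{m+i\nu}{\zeta},\qquad
\frac{\partial J_m}{\partial m}=-\im\frac{m^2+i\nu m+(C+\nu^2)/2}{\zeta}.
\end{equation}
At large $m$, $E=m+O(1/m)$ and $b=\nu+O(1/m^2)$, so $M_m-m$ and $J_m$ tend to zero. We insert the integral representation~(\ref{zeta}) of $1/\zeta$ and integrate from infinity:
\begin{subequations}\label{MJ}
\begin{gather}
M_m=m+\int(w+\nu)\arctan\frac wm\,d\rho,\\
J_m=\int\left[\frac{C+\nu^2}{2}-w(w+\nu)\right]\arctan\frac wm\,d\rho.
\end{gather}
\end{subequations}
In the sums over both quarks, the constants multiplying the arctangent drop out by Eq.~(\ref{closure}). Hence
\begin{equation}\label{MJtot}
M=m_1+m_2+\int w\,\Xi\,d\rho,\qquad J=-\int w(w+\nu)\,\Xi\,d\rho.
\end{equation}

\subsection{Radial action}

The radial action $I$ is defined as usual: $2\pi I+\Theta J$ is the integral of the canonical one-form of the whole system over the time $\cal T$. It vanishes for a rigid rotation. Along a family of solutions that are periodic up to a rotation, Hamilton's principle gives
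\begin{equation}\label{firstlaw}
2\pi\,\delta I={\cal T}\,\delta M-\Theta\,\delta J-\sum_i\delta m_i\oint d\tau_i.
\end{equation}
We integrate this relation at fixed quark masses with the resolvent method of matrix models~\cite{bipz}. Consider
\begin{equation}
{\cal G}(w)=\frac1{g(w)}\int\frac{\Xi(w')\,d\rho(w')}{w-w'}=\frac{M-m_1-m_2}{w}-\frac{J}{w^2}+O(w^{-3}),
\end{equation}
where the expansion follows from Eqs.~(\ref{closure}) and (\ref{MJtot}). Near the real axis, ${\cal G}=\Xi-h/g$.

Let $\delta$ be a variation within our family, at fixed $w$. The function $w\,\delta{\cal G}/g$ is analytic away from the cuts. Near them it equals $-\Pi\,\delta h-\frac12h\,\delta\Pi$, which is also analytic. It is thus entire, and its behavior at infinity gives
\begin{equation}\label{key}
-\Pi\,\delta h-\tfrac12h\,\delta\Pi=(w+\nu)\,\delta M-\delta J.
\end{equation}
We apply $\int_+d\rho$ to this identity. By Eqs.~(\ref{periods}) and (\ref{firstlaw}), the right-hand side becomes $\delta I$. The left-hand side becomes the variation of $\pi^{-1}\int_+h\sqrt{-w\Pi}\,dw$.

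When $w_2-w_1\to0$, this last integral vanishes. So does $I$, because the directrices become the same uniformly traversed circle, and the motion becomes a rigid rotation. The integral is therefore equal to $I$.

\subsection{Spin-orbit interaction}

As in Refs.~\cite{buch,buis}, we assume that the tube exerts no torque on a quark in its rest frame, so that the spin only undergoes Thomas precession. We work to first order in the projections $s_i$ of the spins on the orbital angular momentum.

Relative to such a spin, the Frenet frame of the worldline turns at a proper rate given by the torsion $\vartheta$. The vector $d\Gamma_+/d\tau$ is the sum of the unit tangent and the unit normal, so the Frenet equations show that $d^2\Gamma_+/d\tau^2$ has the invariant length $\vartheta$. That of $\Gamma_+''$ is $U\phi'=G$. Since $\Gamma_+$ is null, it follows that $\vartheta=G/(mV)^2$.

In one period the frame turns by $\Theta$, so the spin turns by $\Theta-\oint\vartheta\,d\tau$. The orientation and the winding are fixed here by continuity from the rigid rotation. The mean precession frequency is the derivative of the mass with respect to the conjugate action $s_i$. Thus
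\begin{equation}\label{so}
\Delta M_{so}=\frac1{\cal T}\sum_is_i\left(\Theta-\oint\vartheta_i\,d\tau_i\right).
\end{equation}
The equation $F(U_-,V)=0$ gives $Y=U_-'$ and
\begin{equation}
\frac1V=\frac{EU_--bG/m+U_-'}{U_-^2+G^2/m^2}.
\end{equation}
The term in $U'_-$ integrates to zero over a period. With $U_-=G/w$ and $d\lambda=d\phi/w$, we get
\begin{equation}
\oint\vartheta\,d\tau=\frac Gm\oint\frac{d\lambda}{V}=2\pi\int_+\re\frac{\zeta(m)}{m-iw}\,d\rho.
\end{equation}

\subsection{Summary of the model}\label{summary}

Choose $0<w_1\le w_2$, and let $\Pi$, $\rho$, $\zeta$, $\Xi$ and $h$ be given by Eqs.~(\ref{cubic})--(\ref{xih}). Let $w_0$ be the unique root of $\int\Xi\,d\rho=0$, and recall that $\nu=(w_0-w_1-w_2)/2$. The action~(\ref{action}) then has an exact regular solution with
\begin{subequations}\label{main}
\begin{align}
M&=m_1+m_2+\int w\,\Xi(w)\,d\rho(w),\\
aJ&=-\int w\,(w+\nu)\,\Xi(w)\,d\rho(w),\\
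aI&=\frac1\pi\int_{w_1}^{w_2}h(w)\sqrt{w(w+w_0)(w-w_1)(w_2-w)}\;dw.
\end{align}
\end{subequations}
To first order in the spins, Thomas precession adds
\begin{equation}\label{mainso}
\Delta M_{so}=-\frac{a}{\rho_1+\nu\rho_0}\sum_is_i\int_+\left[\re\frac{\zeta(m_i)}{m_i-iw}-1\right]d\rho.
\end{equation}

The spectrum $M(n,\ell)$ is defined by the conditions used for the straight tube in Ref.~\cite{agov},
\begin{equation}\label{bohr}
I=n+\tfrac12,\qquad J=\ell+\tfrac12.
\end{equation}
This step is an approximation. It gives the leading order at large quantum numbers, with $n/\ell$ and $m_i^2/(a\ell)$ fixed but arbitrary. The zero-point energy of the other string modes enters at the same order as the terms $1/2$, and is not included.

\section{General properties of the spectrum}\label{general}

\subsection{Regge slopes}

By Eq.~(\ref{firstlaw}), the ratio of the radial to the orbital slope is $2\pi/\Theta=1/\rho_0$. We show that, for all $m_i>0$, $I\ge0$ and $J>0$,
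\begin{equation}\label{slopes}
\sqrt3<\frac{\partial M^2/\partial I}{\partial M^2/\partial J}<2.
\end{equation}

Let $j(m)=\int_m^\infty\im(1/\zeta)\,dz$, so that Eq.~(\ref{closure}) reads $j(m_1)+j(m_2)=0$. By Eq.~(\ref{zeta}), $\im(1/\zeta)$ has the sign of $G-\nu z^2$. If $\nu\le0$, $j$ would be positive everywhere. Hence
\begin{equation}
\nu>0,\qquad{\rm that\ is}\qquad w_0>w_1+w_2.
\end{equation}
The function $j$ then decreases up to $m=\sqrt{G/\nu}$, and increases to zero afterwards. If $j(0)\le0$, it would be negative for all $m>0$. So $j(0)=\pi(\rho_0-\frac12)$ is positive, which is the upper bound.

For the lower bound, set $w=\frac12(w_1+w_2)+\frac12(w_2-w_1)\cos\chi$. Then
\begin{equation}\label{chi}
\rho_0=\frac1\pi\int_0^\pi\sqrt{\frac{w}{w+w_0}}\,d\chi
\le\sqrt{\frac{w_1+w_2}{w_1+w_2+2w_0}}<\frac1{\sqrt3},
\end{equation}
because the integrand is concave in $w$. Both bounds are optimal. The ratio tends to $\sqrt3$ for slow circular orbits (Sec.~\ref{circ}), and to $2$ for vanishing quark masses (Sec.~\ref{light}).

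\subsection{Existence and uniqueness of the states}

Evaluating Eq.~(\ref{key}) at $w_1$ and $w_2$, and solving for $\delta M$ and $\delta J$, gives
\begin{equation}\label{jac}
\delta M=c_1\,\delta w_1+c_2\,\delta w_2,\qquad
\delta J=(w_2+\nu)c_1\,\delta w_1+(w_1+\nu)c_2\,\delta w_2,
\end{equation}
with $c_j=\frac12(w_j+w_0)h(w_j)>0$. The mass thus increases with both parameters.

Like $g$, the measure $\rho$ has continuous limits on the edges of the wedge $0<w_1<w_2$. The same holds for $w_0$, $M$ and $J$, since the root of Eq.~(\ref{closure}) remains unique there. At $w_1=0$, $\rho$ is the arcsine distribution on $[-w_0,w_2]$. As $\Xi$ is odd, we find
\begin{equation}
w_0=w_2,\qquad J=0,\qquad M=\sqrt{m_1^2+w_2^2}+\sqrt{m_2^2+w_2^2}.
\end{equation}
These are the values for the radial motion~\cite{bbhp}, $w_2$ being the momentum of the quarks when they cross. The edge $w_1=w_2$ gives the rigid rotations. On it, $M$ increases from $m_1+m_2$ to infinity, and $J=J_0(M)$ from zero to infinity.

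Each line of constant $M$ is therefore a single curve that joins the two edges and is parametrized by $w_1$. Along it, $\delta J=(w_2-w_1)c_1\,\delta w_1$. Every pair $(M,J)$ with $0<J\le J_0(M)$ is thus obtained exactly once.

Now fix $J$ and raise $M$ from its value for the rigid rotation. The action $I$ increases from zero at the rate $\rho_1+\nu\rho_0$. This rate exceeds $w_2/4$. Indeed, $\nu>0$ and $\rho_0>1/2$, while $\rho_1/\rho_0\ge(w_1+w_2)/2$ because the weight in Eq.~(\ref{chi}) increases with $w$. By Eq.~(\ref{jac}), $w_2$ increases with $M$ at fixed $J$, so $I$ tends to infinity.

Up to spacetime symmetries, our family thus contains exactly one motion for each $I\ge0$ and $J>0$. In particular, Eq.~(\ref{bohr}) defines one mass for each $(n,\ell)$. Integrating Eq.~(\ref{slopes}) along straight lines in the $(I,J)$ plane shows that these masses obey
\begin{equation}
M(n,\ell+1)<M(n+1,\ell)<M(n,\ell+2).
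\end{equation}

\subsection{Nearly circular orbits}\label{circ}

The limit $w_1=w_2=w$ provides a first check. The directrix is a circle of radius $R=w_0/2$, and the quark speeds $\sin\theta_i$ satisfy the force balance $m_i=R\cos^2\theta_i/\sin\theta_i$. The ratio of the radial to the angular frequency is $k=1/\rho_0=\sqrt{1+w_0/w}$.

With $y=\sqrt{1+2iR/z}$ we have $\zeta=(z-iw)y$ and
\begin{equation}
\frac{dz}{\zeta}=-2\left(\frac1{k^2-y^2}+\frac1{y^2-1}\right)dy,\qquad
y(m_i)=\frac{1+i\sin\theta_i}{\cos\theta_i}.
\end{equation}
Equation~(\ref{closure}) becomes
\begin{equation}
k(\theta_1+\theta_2)=\sum_i\arg\left(k^2-1-2\tan^2\theta_i+2ik\tan\theta_i\right),
\end{equation}
with arguments in $(0,\pi)$. This is the known frequency condition for the lowest planar vibration of the rotating string~\cite{sharov,sw}. At small speeds it reduces to $k^2=3$. Our solutions continue this mode to arbitrary amplitude.

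In the same limit, Eq.~(\ref{mainso}) gives $-\Omega\sum_is_i(1/\cos\theta_i-1)$, with $\Omega$ the angular velocity. This is the usual Thomas term for a circular orbit.

\section{Heavy mesons}\label{heavy}

When $w_j\ll m_i$, we have $\Xi\simeq w/m_r$, with $m_r$ the reduced mass. Equation~(\ref{closure}) gives $\nu=0$ at this order. The expansion $g=1/w+C/(2w^3)-G/w^4+\dots$ then gives
\begin{equation}
{\cal E}\equiv M-m_1-m_2=\frac{C}{2m_r},\qquad J=\frac{G}{m_r}.
\end{equation}
Equations~(\ref{ode}) reduce to Newton's equations in the linear potential, with $V\simeq|x|$ and $U\simeq m_rr$, where $r$ is the distance between the quarks. The roots $w_1$ and $w_2$ are the momenta at the two turning points.

The next order tests our formulas at any eccentricity. For equal masses, $\Xi$ changes by $\delta\Xi=-2w^3/(3m^3)$. The polynomial part of $w\,\delta\Xi/g$ at infinity must then be subtracted from the right-hand side of Eq.~(\ref{key}). At fixed $I$ and $J$, this gives
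\begin{equation}
\rho_1\,\delta M=-\frac{2}{3m^3}\int_+\left(w^5-\frac C2w^3+Gw^2-\frac{C^2}{8}w+\frac{CG}{2}\right)d\rho.
\end{equation}
For $\nu=0$, the identity $\int_+d(w^j\sqrt{-w\Pi})=0$ reads
\begin{equation}\label{rec}
(j+2)\rho_{j+2}=(j+1)C\rho_j-(2j+1)G\rho_{j-1}.
\end{equation}
It reduces the integral to $3C^2\rho_1/40+G^2\rho_{-1}/5$. Since $\rho_{-1}/\rho_1$ is the time average of $1/U$, we obtain
\begin{equation}\label{pn}
\delta M=-\frac{{\cal E}^2}{20m}-\frac{aJ^2}{15m^2}\left\langle\frac1r\right\rangle.
\end{equation}

On the Newtonian orbit, $p^2=m({\cal E}-ar)$. The virial relations are $a\langle r\rangle=2{\cal E}/3$ and $a^2\langle r^2\rangle=8{\cal E}^2/15-2aJ^2\langle1/r\rangle/(5m)$. With them, Eq.~(\ref{pn}) takes the form
\begin{equation}
\delta M=-\left\langle\frac{p^4}{4m^3}\right\rangle-\left\langle\frac{aJ^2}{6m^2r}\right\rangle.
\end{equation}
These are the kinetic correction and the heavy quark limit of the string correction of Ref.~\cite{buis}.

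Likewise, the bracket in Eq.~(\ref{mainso}) tends to $(C/2-w^2)/m^2$. Equation~(\ref{rec}) with $j=0$ then gives $\Delta M_{so}=-aJ(s_1+s_2)\langle1/r\rangle/(2m^2)$, which is the spin-orbit term of Ref.~\cite{buis}. The separate retardation term of that work, proportional to $(a^2/m)^{1/3}$, has no counterpart in the classical dynamics.

\section{Light mesons}\label{light}

When $m_i\to0$, $\Xi$ tends to $\pi\,{\rm sgn}\,w$, and Eq.~(\ref{closure}) becomes $\rho_0=1/2$. Equations~(\ref{periods}) and (\ref{MJ}) give $\Theta=\pi$ and ${\cal T}=M$. Integrating Eq.~(\ref{firstlaw}), we find
\begin{equation}\label{massless}
M^2=2\pi a\,(2I+J),
\end{equation}
as expected from the level structure of the massless string.

A straight tube satisfies this relation only approximately. For $I\ll J$, Eqs.~(2.18) and (4.7) of Ref.~\cite{agov} give $M^2/(2\pi a)-J\propto J^{1/7}I^{6/7}$. The ratio of slopes then diverges, whereas Eq.~(\ref{slopes}) keeps it below 2. This divergence is thus caused by the straight-line constraint. Treating the inertia to first order introduces a further error. At large $\ell$, the string correction of Ref.~\cite{buis} lowers the Salpeter mass $\sqrt{8a\ell}$ by one sixteenth. The resulting slope, $225a/32$, is 12\% above $2\pi a$.

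The quark masses lift the degeneracy of Eq.~(\ref{massless}). At small $m$, both $E$ and $-b$ equal $\sqrt{G/m}\,[1+O(m)]$. By Eq.~(\ref{F}), so does $V$. Hence $\oint d\tau=\sqrt{mG}\oint d\lambda\,[1+O(m)]$. We may use the massless values of the $w_j$ in this expression, since Eqs.~(\ref{psi}), (\ref{dm}) and (\ref{jac}) show that they shift by $O(m^{3/2})$ at fixed $M$ and $J$. For these values, $\oint d\lambda=2\pi\rho_{-1}$ and $M={\cal T}=2\pi G\rho_{-2}$. Integrating Eq.~(\ref{firstlaw}) over the quark masses then gives, at fixed $I/J$,
\begin{equation}\label{lightf}
M^2=2\pi a\,(2I+J)+\frac{4\sqrt\pi}{3}\left(m_1^{3/2}+m_2^{3/2}\right)\sqrt M\;\Phi+O\!\left(\frac{m^{5/2}}{\sqrt M}\right),
\end{equation}
with
\begin{equation}
\Phi=\frac{\rho_{-1}}{\sqrt{\rho_0\,\rho_{-2}}}\qquad{\rm at}\quad\rho_0=\frac12.
\end{equation}

This ratio of complete elliptic integrals depends only on $w_1/w_2$, and so only on $I/J$. For $I=0$ we have $\Phi=1$, and Eq.~(\ref{lightf}) reproduces the known correction to the leading trajectory~\cite{sw}. For $I>0$, the Cauchy-Schwarz inequality gives $\Phi<1$.

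The integral $\sqrt G\oint d\lambda$ is that of the quark mass operator of effective string theory~\cite{hs,cuomo}, evaluated here at any $n/\ell$. For $m_i\lesssim\sqrt a$, quantum effects renormalize its coefficient, as well as the spin splittings~\cite{cuomo}. In that regime the masses in Eq.~(\ref{lightf}) are effective parameters, and Eq.~(\ref{mainso}) should not be used.

\section{Glueballs}\label{glue}

In Ref.~\cite{buis}, a glueball is made of two constituent gluons joined by a tube of tension $a_g=9a/4$. Equations~(\ref{main}) apply to this system with $a\to a_g$ and $m_1=m_2=m_g$. Since the tension only rescales the actions,
\begin{equation}
M_{gg}(m_g;I,J)=\tfrac32\,M_{q\bar q}\left(\tfrac23m_g;I,J\right).
\end{equation}
The bounds~(\ref{slopes}) hold for any $m_g>0$, and $M^2\to\frac92\pi a\,(2I+J)$ when $m_g\to0$.

For equal masses, $\psi_1=\psi_2=\pi$. By Eq.~(\ref{screw}), the exchange $\lambda_+\leftrightarrow\lambda_-+D_1$ then reverses the position of a point of the tube and leaves its time unchanged. The bent tube is thus symmetric about its midpoint, which stays at rest. Exchanging the gluons amounts to a rotation by $\pi$, so the orbital states keep the exchange symmetry $(-1)^\ell$ of a potential model. We do not treat the gluon helicities, which are needed to remove the spurious spin-1 states of Ref.~\cite{buis}; see Ref.~\cite{hel}.

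\section{Conclusions}\label{conc}

We have constructed exact motions of the relativistic flux tube model with any radial action and nonzero angular momentum, for arbitrary quark masses. Equations~(\ref{main}) replace the Salpeter energy, the string correction and the retardation correction by a single mass formula. Equation~(\ref{mainso}) gives the Thomas term to all orders in the velocities.

The rigid rotation, its lowest planar vibration, the radial motion and the first relativistic corrections are recovered as limits. Between these limits, the solution yields the optimal bounds~(\ref{slopes}) on the Regge slopes, and the leading quark mass correction~(\ref{lightf}) at any $n/\ell$.

Some questions remain open. We have not studied the linear stability of these motions, nor the zero-point energy of their vibrations. One-gluon exchange, the quark self-energy and instanton-induced forces are also absent. These effects matter for the lightest states, so we have made no fit to experimental masses. The present solutions provide the background on which such corrections can be computed.

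\end{document}
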